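# The decay of the density in ballistic annihilation with continuous velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place particles at the points of a renewal process on the line, give them i.i.d. velocities, and remove any two that meet. For continuous velocity laws, simulations indicate that the density $\rho(t)$ of living particles decays with an exponent close to $0.8$, but no rate of decay seems to have been proved. We show that $\rho(t)=O(t^{-2/3})$ when the velocity law has a bounded density, and that $t\rho(t)\to\infty$ when it is atomless and its support is a bounded interval. For uniform velocities, this excludes both the $t^{-1/2}$ law of the two-velocity model and the $1/t$ law of naive kinetic theory. In the colliding bullets problem, we show that on average only $O(n^{1/3})$ bullets are in the air at time $n$.

## 1 Introduction

### 1.1 Motivation and models of interest

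A gun fires bullets at random speeds, and two bullets that meet destroy each other. Broutin and Marckert [2] found the law of the number of survivors when $n$ bullets are fired. Their formula does not say how long the collisions take. That is the question for which physicists introduced the same system, with time and space exchanged: how quickly do the particles disappear? We give bounds in both directions for continuous velocity laws.

**Model 1 – Ballistic annihilation.** Let $(\Delta_i)_{i\in\mathbb Z}$ be i.i.d. positive random variables with law $\nu$ and mean $1$. Put $x_0=0$ and $x_{i+1}=x_i+\Delta_i$. Independently, let $(v_i)_{i\in\mathbb Z}$ be i.i.d. with an atomless, integrable law $\mu$. Particle $i$ starts from $x_i$ and moves with velocity $v_i$. Two particles that meet are both removed. The *density* is
$$\rho(t)=\mathbb P(\text{particle }0\text{ is alive at time }t).$$

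**Model 2 – Colliding bullets.** Bullets are fired from the origin, in the same direction, at times $1,2,\dots$. Their speeds are i.i.d. with a bounded density on $[0,1]$. Two bullets that meet are both removed. Let $N_n$ be the number of bullets, among the first $n$, that are still in the air at time $n+1$.

Model 1 includes Poisson and equally spaced initial positions. Model 2 with uniform speeds is Wilson's bullet problem.

### 1.2 Main results and discussion

Let $Q(\delta)=\sup_x\mu([x,x+\delta])$ be the concentration function of $\mu$.

**Theorem 1.** *In Model 1, for all $t,\delta>0$,*
$$\rho(t)\le\max\Big\{400\,Q(\delta)^2,\ \frac1{\delta t}\Big\}.$$
*In particular, if $Q(\delta)\le A\delta^a$ for all $\delta>0$, then $\rho(t)\le\max\{400A^2,1\}\,t^{-2a/(1+2a)}$. If $\mu$ has a bounded density, then $\rho(t)=O(t^{-2/3})$.*

**Theorem 2.** *In Model 1, if the support of $\mu$ is a bounded interval, then $t\rho(t)\to\infty$ as $t\to\infty$.*

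For uniform velocities and any law of the gaps with mean $1$, we therefore have
$$t^{-1}\ \ll\ \rho(t)\ \le\ C\,t^{-2/3}.$$

Theorem 2 also shows that the gas cools down. Write $0^+$ for the first positive index of a particle alive at time $t$.

**Corollary 3.** *Under the assumption of Theorem 2,*
$$\mathbb E\big[\,|v_{0^+}-v_0|\ \big|\ 0\text{ is alive at time }t\,\big]\le\frac2{t\rho(t)}\longrightarrow0 .$$

Among $n$ bullets, about $\frac12\log n$ escape if the gun then stops [2]. The number in the air when it stops obeys the following bounds.

**Theorem 4.** *In Model 2, $\mathbb E N_n=O(n^{1/3})$. If the support of the law of the speeds is $[a,1]$ with $a>0$, then also $\mathbb EN_n/\log n\to\infty$.*

**Remark.** These results do not determine the decay exponent, or prove that it exists. Theorem 2 gives no rate, so it falls short of the expected bound $\rho(t)\ge t^{-1+\varepsilon}$. It also does not cover unbounded velocity laws. We do not address the survival of bullets when infinitely many are fired.

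### 1.3 Discussion

For two equally likely velocities, Elskens and Frisch [5] showed that the density decays like $t^{-1/2}$. The symmetric three-velocity model was analysed by Droz, Rey, Frachebourg and Piasecki [3], and solved rigorously by Haslegrave, Sidoravicius and Tournier [6].

The continuous case was introduced by Ben-Naim, Redner and Leyvraz [1]. If relative velocities stayed of order one, the equation $\rho'\asymp-\rho^2$ would give $\rho\asymp1/t$. They predicted instead that the gas cools and that $\rho(t)\approx t^{-\alpha}$ for a nontrivial $\alpha<1$. Simulations by Rey, Droz and Piasecki [10] give $\alpha=0.785\pm0.005$ for regular laws. The Boltzmann approximation is studied in [1, 7, 12], and the value $2a/(1+2a)$ in Theorem 1 coincides with a rough estimate made within that approximation in [1].

Piasecki [9] derived an exact closed equation for the true dynamics, but it has not been solved for continuous laws. The rigorous results for such laws concern survival [4, 8, 11] and finite systems [2]; see the introduction of [6]. We know of no earlier proof of a rate of decay, or of the failure of the $1/t$ law.

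Our arguments have several antecedents.

- Meisel [8] suggested using the annihilation probability of [2] in a first-moment bound, for the survival problem. We use it in a different first-moment bound.
- The *pieces* of Section 2.3 are a finite-time version of the skyline of [6].
- The independence of the two sides of a free line underlies [9]. Splitting a configuration along such a line is analogous to splitting a random walk at its minimum.
- The *guards* of Section 4 are related in spirit to the shields of [8].

### 1.4 Structure of the proof and plan of the paper

Section 2 contains the geometric preliminaries. Section 3 proves Theorem 1. Living particles must keep their order, which forces their velocities to be almost increasing. The particles between them must all annihilate, with a probability known from [2]. Together these constraints leave too little room for a high density.

Theorem 2 is proved by contradiction, assuming that $t\rho(t)$ is bounded along a sequence. A *cut* is a strip of space-time that no particle enters. A particle could be placed in any cut and would survive, so cuts cannot be numerous. In Section 4 we deduce that cuts with distinct slopes rarely coexist between two consecutive living particles. In Section 5 this forces all long-lived particles to have almost the same velocity. A parity argument then shows that the density is much larger than $1/t$ after all. Section 6 contains the remaining proofs.

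## 2 Notation, preliminaries and geometric considerations

### 2.1 The space-time diagram

We draw position horizontally and time vertically. The *$w$-line* of particle $i$ is $s\mapsto x_i+ws$, for $s\ge0$. *Gap $i$* is the interval between particles $i$ and $i+1$ at time $0$.

Model 1 is well defined. Since $\mu$ is atomless, almost surely no three of the lines $s\mapsto x_i+v_is$ meet. In the spatially stationary version of the process, the expected number of these lines meeting a vertical segment of height $\varepsilon$ is $\varepsilon\,\mathbb E|v_0|$. Choose $\varepsilon$ so that this is less than $1$. By ergodicity, in each time interval $[j\varepsilon,(j+1)\varepsilon]$ there are vertical segments met by no line, arbitrarily far on both sides. They split the evolution during that interval into finite systems.

We use two elementary facts throughout. Living particles keep their order. Also, a run of consecutive particles that has met no other particle by time $t$ has evolved until then as it would in isolation.

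By the ergodic theorem, the probability of an event at index $0$ is also the density of the indices at which it occurs.

### 2.2 Words

A *word* is a finite sequence $(v_1,\Delta_1,v_2,\dots,\Delta_{n-1},v_n)$, viewed as a system of $n$ particles in isolation. Its *span* is $x_n-x_1$. The *weight* of a measurable set $\mathcal W$ of words is
$$|\mathcal W|=\sum_{n\ge0}\mathbb P(\text{particles }1,\dots,n\text{ form a word of }\mathcal W).$$
The empty word has weight $1$.

The following result is the only external input beyond standard probability.

**Theorem 5** (Broutin and Marckert [2, Theorem 1]). *Fire $n$ bullets with i.i.d. atomless speeds and independent i.i.d. positive delays. The probability $p_n$ that all are annihilated satisfies $p_0=1$, $p_1=0$ and $p_n=(1-1/n)p_{n-2}$. Equivalently,*
$$\sum_{n\ge0}p_nz^n=(1-z^2)^{-1/2}.\tag{1}$$

The same $p_n$ is the probability that $n$ consecutive particles of Model 1 all annihilate in isolation. When velocities are positive, this is the usual exchange of time and space [11]. Particle $i$ becomes a bullet fired at time $x_i$ with speed $1/v_i$. The pairing is unchanged, because both coordinates increase along every trajectory. For general $\mu$, condition the $n$ velocities to exceed $-R$, add $R$ to each of them, and let $R\to\infty$.

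### 2.3 Pieces and cuts

In the rest of this section, velocities lie in $[0,1]$ and we fix a horizon $t$. All trajectories are stopped at time $t$.

If particles $i<j$ annihilate each other by time $t$, their trajectories are two sides of a triangle with base $[x_i,x_j]$. This triangle contains the trajectories of all particles between them. Two such triangles are nested or disjoint, and their bases have length at most $t$.

A *piece* is either a maximal triangle, with the particles it contains, or the trajectory of a particle alive at time $t$. Pieces are disjoint and ordered from left to right. For a piece $P$, let $h(P)\le t$ be its height. Let $\ell(P)\ge r(P)$ be the velocities of its first and last particles.

Gap $i$ is a *$w$-cut* if, until time $t$:

- the particles $j\le i$ stay weakly left of the $w$-line of $i$;
- the particles $j>i$ stay weakly right of the $w$-line of $i+1$.

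The two sides of a cut do not interact until time $t$. Hence a cut separates two pieces, and each of the two conditions may be checked on the corresponding side in isolation. A $w$-cut at gap $i$ requires $v_i\le w\le v_{i+1}$.

We use the same definition for a word. There we also allow the two extreme positions, before the first particle and after the last, at which one condition is vacuous.

**Lemma 6.** *Every word has a $w$-cut, for every $w$.*

*Proof.* We use induction on the number of pieces, the empty word being trivial. Let $P$ be a tallest piece.

Suppose that $\ell(P)\ge w$. Take a $w$-cut of the word formed by the pieces left of $P$. No piece is taller than $P$, so $P$ and all the pieces to its right stay weakly right of the left side of $P$. They therefore stay weakly right of the $w$-line of the first particle of $P$. The chosen position is thus a $w$-cut of the whole word.

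Otherwise $r(P)\le\ell(P)<w$, and the mirror argument applies to the pieces right of $P$. ∎

**Lemma 7.** *In Model 1:*

*(i) If gap $i$ is a $w_1$-cut, gap $j\ge i$ is a $w_2$-cut and $w_1\le w\le w_2$, then some gap in $[i,j]$ is a $w$-cut.*

*(ii) If particles $i<j$ are alive at time $t$ and $v_i\le w\le v_j$, then some gap between them is a $w$-cut.*

*Proof.* Apply Lemma 6 to the word lying strictly between the two cuts, or between the two particles. Everything left of this word stays weakly left of a line of slope at most $w$. Everything right of it stays weakly right of a line of slope at least $w$. So a $w$-cut of the word is a $w$-cut of the whole system. ∎

A word is *$(u,u')$-confined* if, until time $t$, it stays weakly right of the $u$-line of its first particle and weakly left of the $u'$-line of its last particle. Put
$$\kappa_t(w)=\mathbb P(\text{gap }0\text{ is a }w\text{-cut}).$$

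Gaps $0$ and $n$ are both $w$-cuts exactly when three independent events occur: the particles $j\le0$ satisfy the left condition, the particles $j>n$ satisfy the right condition, and the word between them is $(w,w)$-confined. Therefore, for every set $\mathcal W$ of nonempty $(w,w)$-confined words,
$$\sum_{n\ge1}\mathbb P\big(\text{gaps }0,n\text{ are }w\text{-cuts, and particles }1,\dots,n\text{ form a word of }\mathcal W\big)=\kappa_t(w)\,|\mathcal W|.\tag{2}$$

In the same way, given $v_0=w$, the gaps on both sides of particle $0$ are $w$-cuts with probability $\kappa_t(w)$. The particle is then alive at time $t$. Hence
$$\rho(t)\ge\int\kappa_t(w)\,\mu(dw).\tag{3}$$

### 2.4 Large displacements create tilted cuts

**Lemma 8.** *Let $w_0\in[0,1]$ and $y\in(0,1]$, and let gaps $i<j$ be $w_0$-cuts. Suppose that a particle between them, with velocity $v$, is alive at a time $s_0\le t$ such that $|v-w_0|s_0\ge2yt$. Then some gap in $[i,j]$ is a $(w_0+y^2/2)$-cut or a $(w_0-y^2/2)$-cut.*

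*Proof.* Subtract $w_0$ from all velocities, so that $w_0=0$ and velocities lie in $[-1,1]$. Let $d$ be the maximum of $\ell(P)h(P)$ and $-r(P)h(P)$ over the pieces $P$ between the two cuts. Each such piece lies within horizontal distance $d$ of its top point. No particle in it can move by more than $2d$, so $d\ge yt$.

By reflection, we may assume that $d=\ell(P)h$ for some piece $P$ of height $h$. Then $d\le h\le t$. Put $w=y^2/2$, so that
$$wt\le \frac{d^2}{2t}\le\frac d2\qquad\text{and}\qquad w\le\ell(P).$$
Let $x$ be the left end of the base of $P$.

Take a $w$-cut of the word between gap $i$ and $P$. The particles with index at most $i$ respect it, since $w>0$. It is therefore a $w$-cut of the whole system, provided that $P$ and everything to its right stay weakly right of the line $s\mapsto x+ws$.

This holds for $P$, since $\ell(P)\ge w$. It holds beyond gap $j$, since $x_{j+1}>x_j\ge x+d\ge x+wt$.

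Suppose it fails for a piece $P'$ between $P$ and gap $j$. Let $x'$ be its left end and $\ell'=\ell(P')$. Then
$$x'+\ell's<x+ws\qquad\text{for some }s\le h(P').$$
As $P'$ lies right of $P$, we must have $s>h$ and $x'+\ell'h>x+d$. Subtracting gives $-\ell'(s-h)>d-wt>0$. Consequently
$$-r(P')h(P')\ \ge\ -\ell's\ >\ (d-wt)\frac s{s-h}\ \ge\ d\Big(1-\frac d{2t}\Big)\Big(1+\frac dt\Big)\ \ge\ d .$$
This contradicts the definition of $d$. ∎

## 3 Counting configurations with many living particles

### 3.1 A first-moment bound

Consider $m$ consecutive particles, or bullets. For a set $I=\{i_1<\dots<i_k\}$ of their indices, let $A_I$ be the event that, for each $j<k$, those strictly between $i_j$ and $i_{j+1}$ all annihilate in isolation.

**Lemma 9.** *Let $1\le k\le m$. For each $I$ of size $k$, let $O_I$ be an event whose conditional probability, given all gaps and all velocities with index outside $I$, is at most $V^k/k!$. Then*
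$$\mathbb P\Big(\bigcup_I A_I\cap O_I\Big)\le m\Big(\frac{2e^3V^2m}{k^3}\Big)^{k/2}.$$

*Proof.* The event $A_I$ is determined by the variables on which we condition. By independence, $\mathbb P(A_I)=\prod_{j<k}p_{n_j}$, where $n_j=i_{j+1}-i_j-1$. There are at most $m$ choices of $i_1$, and $\sum_jn_j\le m$. By (1), for $0<z<1$,
$$\sum_I\mathbb P(A_I)\le m\,z^{-m}(1-z^2)^{-k/2}.$$
Take $z^2=e^{-k/m}$. Then $z^{-m}=e^{k/2}$ and $(1-z^2)^{-1}\le1+m/k\le2m/k$. Multiplying by $V^k/k!\le(eV/k)^k$ gives the claim. ∎

### 3.2 Proof of Theorem 1

Write $Q=Q(\delta)$. Suppose that
$$\rho(t)>r>\max\{400Q^2,\ 1/(\delta t)\},$$
and put $k=\lceil rm\rceil$. With probability tending to $1$ as $m\to\infty$, at least $k$ of the particles $1,\dots,m$ are alive at time $t$, and $x_m-x_1\le2m$.

On this event, let $I$ consist of the first $k$ living indices. Then $A_I$ occurs, and so does
$$O_I=\{x_m-x_1\le2m\}\cap\{x_{i_1}+v_{i_1}t<\dots<x_{i_k}+v_{i_k}t\}.$$

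We bound the conditional probability of $O_I$ for a fixed $I$. Let $F$ be the distribution function of $\mu$. The variables $U_j=F(v_{i_j})$ are independent and uniform on $[0,1]$. Put $d_j=x_{i_{j+1}}-x_{i_j}$.

On $O_I$ we have $v_{i_j}\le v_{i_{j+1}}+d_j/t$. An interval of length $L$ has $\mu$-mass at most $Q(1+L/\delta)$, so
$$U_j\le U_{j+1}+Q\Big(1+\frac{d_j}{\delta t}\Big).$$
Define $c_1=0$ and $c_{j+1}=c_j+Q(1+d_j/(\delta t))$. On $O_I$, the sequence $(U_j+c_j)_j$ is nondecreasing, and
$$c_k\le Q\Big(k+\frac{2m}{\delta t}\Big)\le3kQ.$$
Given the gaps, this sequence has joint density at most $1$ and takes values in $[0,1+c_k]$. The conditional probability of $O_I$ is therefore at most $V^k/k!$, with $V=1+3kQ$.

As $m\to\infty$,
$$\frac{2e^3V^2m}{k^3}\longrightarrow\frac{18e^3Q^2}{r}<1,$$
since $18e^3<400$. The bound of Lemma 9 tends to $0$, a contradiction.

The second assertion follows by taking $\delta=t^{-1/(1+2a)}$. A bounded density corresponds to $a=1$. ∎

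## 4 Open clearings are rare

In Sections 4 and 5, the support of $\mu$ is $[0,1]$. This is no loss of generality for Theorem 2: an increasing affine change of the velocities only multiplies collision times by a constant.

### 4.1 Statement and definitions

A *clearing* is the set of gaps between two consecutive particles alive at time $t$. Let $B=[w_1,w_2]\subset[0,1]$ with $w_1<w_2$. A clearing is *$B$-open* if it contains a $w_1$-cut $g_1$ and a $w_2$-cut $g_2\ge g_1$. Let
$$\omega_t(B)=\mathbb P(0\text{ is alive at time }t\text{ and the clearing on its right is }B\text{-open}).$$

**Proposition 10.** *If $t\to\infty$ along a sequence on which $t\rho(t)$ is bounded, then $t\,\omega_t(B)\to0$ along that sequence.*

A *$w$-block* is a word, possibly empty, whose particles all annihilate and which is $(w,w)$-confined at all times. We use three weights:

- $M(w)$ is the weight of all $w$-blocks;
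- $M_t(w)$ is the weight of those annihilated by time $t$;
- $T_L(w)$ is the weight of those of span at least $L$.

We have $M_t(w)\uparrow M(w)$ as $t\to\infty$. If $M(w)<\infty$, then $T_L(w)\to0$ as $L\to\infty$.

Fix $w\in(w_1,w_2)$ and $k\ge1$. Let $\mathcal G_t$ be the set of words that split into three consecutive parts $\alpha,\gamma,\beta$ such that:

- $\alpha$, possibly empty, is $(w,w_2)$-confined and annihilated by time $t$;
- $\gamma$ is $(w_2,w_1)$-confined and has between $1$ and $k$ particles alive at time $t$;
- $\beta$, possibly empty, is $(w_1,w)$-confined and annihilated by time $t$.

The three parts do not interact until time $t$, and the whole word is $(w,w)$-confined. The two converging lines that confine $\gamma$ still enclose a particle at time $t$. Hence the span of $\gamma$ is at least $(w_2-w_1)t$.

### 4.2 Inserting guards

The next lemma turns words of $\mathcal G_t$ into long blocks, at a cost that does not depend on $t$.

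**Lemma 11.** *There is a finite constant $C=C(\mu,w_1,w,w_2,k)$ such that, for all $t$,*
$$|\mathcal G_t|\le C\,T_{(w_2-w_1)t}(w).$$

*Proof.* Choose disjoint open intervals $B_1>\dots>B_{k+1}$ in $(w,w_2)$, and disjoint open intervals $B'_1<\dots<B'_{k+1}$ in $(w_1,w)$. Since $\mu$ has full support,
$$\pi=\prod_{j=1}^{k+1}\mu(B_j)\,\mu(B_j')>0.$$
Take a word of $\mathcal G_t$, split with $\alpha$ as short as possible and then $\beta$ as short as possible. Take also velocities $u_j\in B_j$, $u'_j\in B'_j$ and gap lengths $d_j,d'_j$, for $1\le j\le k+1$.

*The insertion.* Let $c_1$ be the first $u_1$-cut of $\alpha$. Inductively, let $c_{j+1}$ be the first $u_{j+1}$-cut of the part of $\alpha$ before $c_j$. These exist by Lemma 6.

Just before the particle that follows position $c_j$, insert a new particle of velocity $u_j$, followed by a new gap of length $d_j$. This is the $j$th *left guard*. Guards inserted at the same position are placed in increasing order of velocity. Insert *right guards* in $\beta$ by the mirror procedure, using $u'_j$ and $d'_j$.

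For $1\le a,b\le k+1$, let $\Psi_{a,b}$ be the word obtained by inserting only the first $a$ left guards and the first $b$ right guards.

In $\Psi_{a,b}$, the left guards divide $\alpha$ into portions, each consisting of whole pieces. From left to right, these portions are confined with the pairs of slopes
$$(w,u_a),\ (u_a,u_{a-1}),\ \dots,\ (u_2,u_1),\ (u_1,w_2).$$
The mirror statement holds for $\beta$, and $\gamma$ is $(w_2,w_1)$-confined. So no guard is hit by time $t$, and until then the original particles annihilate as before.

At time $t$, the living particles are therefore, from left to right: the $a$ left guards, at most $k$ particles of $\gamma$, and the $b$ right guards. Increasing $a$ or $b$ adds guards on the outside and does not change the relative positions of the others.

*One of these words is a block.* Consider $\Psi_{k+1,k+1}$ after time $t$. Two guards on the same side never meet, as their velocities increase from left to right. The particles of $\gamma$ kill at most $k$ guards in total. Every left guard has a larger velocity than every right guard. Hence some left guard eventually meets some right guard.

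Let the first such meeting involve left guard $a$ and right guard $b$. At that moment, everything between them is dead, and the guards outside them have not been hit. So in $\Psi_{a,b}$ the same collisions occur after time $t$, and all particles annihilate.

The outermost portions of $\alpha$ and $\beta$ are dead by time $t$, and respect the $w$-lines of the first and last particles of $\Psi_{a,b}$. Everything else stays between two guards with velocities $u_a>w>u'_b$. Thus $\Psi_{a,b}$ is a $w$-block. Its span is at least $(w_2-w_1)t$.

*Weights.* Give each pair $(u_j,d_j)$ and $(u_j',d_j')$ the measure $\mu\otimes\nu$. The set of all inputs then has measure $\pi|\mathcal G_t|$.

For fixed $(a,b)$, regard $\Psi_{a,b}$ as a function of the word and of the $a+b$ pairs it uses. This function is injective. Indeed, the guards are the first $a$ and the last $b$ particles alive at time $t$, and deleting them with their gaps recovers the input.

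On each set where the number of particles and the insertion positions are fixed, the function only permutes velocities and permutes gaps. It therefore preserves measure.

It follows that the inputs for which $\Psi_{a,b}$ is a $w$-block have measure at most $T_{(w_2-w_1)t}(w)$, the unused pairs contributing a factor at most $1$. Summing over $(a,b)$ gives the lemma, with $C=(k+1)^2/\pi$. ∎

### 4.3 Proof of Proposition 10

Suppose that, along a subsequence, $t\rho(t)\le K$ and $t\omega_t(B)\ge\eta>0$. We show that
$$t\,\kappa_t(w)\longrightarrow\infty\qquad\text{for every }w\in(w_1,w_2).\tag{4}$$
By (3) and Fatou's lemma, this gives $t\rho(t)\to\infty$, a contradiction.

*The case $M(w)=\infty$.* Call a $w$-cut *leading* if it is the first $w$-cut of its clearing. Let $\kappa_t^*(w)$ be the density of leading cuts. By Lemma 7(i), every $B$-open clearing contains a $w$-cut, so $\kappa_t^*(w)\ge\omega_t(B)$.

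Given that a gap is a $w$-cut, whether it is leading depends only on the configuration to its left. Two $w$-cuts are in the same clearing exactly when the word between them is a $w$-block annihilated by time $t$. Decomposing according to the leading cut, with the independence used in (2), we get
$$\kappa_t(w)\ge\kappa_t^*(w)\,M_t(w)\ge\frac\eta t\,M_t(w).$$
Since $M_t(w)\to\infty$, this proves (4).

*The case $M(w)<\infty$.* Take an integer $k\ge2K/\eta$. Consider the $B$-open clearings that are separated from the next $B$-open clearing by more than $k$ living particles. Their density is at most
$$\rho(t)/k\le\omega_t(B)/2.$$
So pairs of consecutive $B$-open clearings separated by at most $k$ living particles have density at least $\omega_t(B)/2$.

Take such a pair. By Lemma 7(i), the first clearing contains a $w$-cut $g$ and a $w_2$-cut $g_2\ge g$. The second contains a $w_1$-cut $g'_1$ and a $w$-cut $g'\ge g_1'$. The word between $g$ and $g'$ belongs to $\mathcal G_t$, as one sees by splitting it at $g_2$ and $g'_1$.

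Distinct pairs give distinct gaps $g$. By (2) and Lemma 11,
$$\frac\eta{2t}\le\kappa_t(w)\,|\mathcal G_t|\le C\,\kappa_t(w)\,T_{(w_2-w_1)t}(w).$$
The last factor tends to $0$, which proves (4). ∎

## 5 Proof of Theorem 2

Write $[\![a,b]\!]=[a,b]\cap\mathbb Z$ and $J=[\![-10t,10t]\!]$. We use two facts.

First, by the law of large numbers, for each fixed $L$,
$$t^{-1}\max_{|i|\le Lt}|x_i-i|\longrightarrow0\quad\text{in probability.}$$

Second, velocities lie in $[0,1]$. Hence what happens until time $t$ on a line with slope in $[0,1]$, issued from a point $x$, depends only on the particles starting in $[x-t,x+t]$.

### 5.1 A parity argument

**Lemma 12.** *Let $\delta\in(0,1]$. Let $t\to\infty$ along a sequence, and let $w=w(t)\in[0,1]$ be deterministic. Suppose that, with probability tending to $1$, every particle of $J$ alive at time $\delta t$ satisfies $|v_i-w|\le\delta$. Then*
$$\liminf t\rho(t)\ge\frac1{10\delta}.$$
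*Moreover, with probability at least $\frac12-o(1)$, some particle of $J$ is alive at time $t$.*

The hypothesis always holds for $\delta=1$.

*Proof.* Let $n$ be an odd integer with $n\sim5\delta t$. Let $\Lambda_i$ be the line of slope $w$ issued from the midpoint of gap $i$. Let $\chi_i$ be the number of particles that cross $\Lambda_i$ by time $t$. Let $Z$ be the number of particles alive at time $t$ between $\Lambda_0$ and $\Lambda_n$.

Almost surely, no collision takes place on these lines and no particle is on them at time $t$. Particles die in pairs, so
$$Z\equiv n+\chi_0+\chi_n\pmod 2.$$

Consider the modified dynamics in which all particles with $|v_i-w|>\delta$ are deleted at time $\delta t$. Relative to a line of slope $w$, influence then travels at speed at most $1$ before time $\delta t$, and at speed at most $\delta$ afterwards. So the crossings of $\Lambda_i$ until time $t$ depend only on the particles starting within distance $2\delta t$ of it.

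Let $\chi_i'$ be the number of crossings of $\Lambda_i$ in the modified dynamics of the word formed by the particles $j$ with $|j-i-\frac12|<n/2$. The variables $\chi_0'$ and $\chi_n'$ are independent and have the same law.

With probability tending to $1$, we have $\chi'_0=\chi_0$ and $\chi'_n=\chi_n$. Indeed, since $n/2\sim2.5\,\delta t$, each word contains all the particles starting within distance $2\delta t$ of its line. Also, the particles starting within distance $t$ of either line belong to $J$, so none of them is deleted.

As $n$ is odd,
$$\mathbb E(-1)^Z=-\big(\mathbb E(-1)^{\chi_0'}\big)^2+o(1)\le o(1).$$
Thus $\mathbb P(Z\ge1)\ge\frac12-o(1)$. With probability tending to $1$, all particles counted by $Z$ belong to $J$, which gives the second claim.

Finally, each living particle lies between exactly one pair of consecutive lines $\Lambda_i,\Lambda_{i+1}$. By stationarity, $\mathbb EZ=n\rho(t)$. This gives the first claim. ∎

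### 5.2 Conclusion

Suppose that $t\rho(t)\le K$ along a sequence $t\to\infty$. All limits below are taken along this sequence.

*Step 1: one slope has many cuts.* By Lemma 12 with $\delta=1$, the set $J$ contains a living particle with probability at least $\frac12-o(1)$. Conditionally on this event, let $w_0=w_0(t)$ be a median of the velocity of the first such particle.

For large $t$, the set $J$ contains a living particle with velocity at most $w_0$ with probability at least $1/5$. The same holds for velocity at least $w_0$.

Up to probability $o(1)$, these events are determined by the word with indices in $[\![-12t,12t]\!]$. Any fixed number of their translates by multiples of $\lfloor30t\rfloor$ are therefore asymptotically independent. Using Lemma 7(ii), we obtain the following statement.

$(\ast)$ For each $\varepsilon>0$ there is $R=R(\varepsilon)$ such that, for large $t$, any given interval of indices of length $Rt$ contains, with probability at least $1-\varepsilon$, two living particles with a $w_0$-cut between them.

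*Step 2: other slopes have few cuts.* Fix $\sigma,L>0$. We claim that the probability that $[\![-Lt,Lt]\!]$ contains a $(w_0+\sigma)$-cut or a $(w_0-\sigma)$-cut tends to $0$. The two cases are mirror images, so we treat $w_0+\sigma$.

Suppose that this probability is at least $\varepsilon>0$ along a subsequence. In particular $w_0+\sigma\le1$. Let $R=R(\varepsilon/4)$ and
$$W=[\![-(L+R)t-1,\ Lt]\!].$$
The expected number of living particles in $W$ is bounded. Choose $k$ so that there are at most $k$ of them with probability at least $1-\varepsilon/4$.

By $(\ast)$, with probability at least $\varepsilon/2$, the set $W$ has at most $k$ living particles and contains, in this order, a living particle, a $w_0$-cut and a $(w_0+\sigma)$-cut.

Fix an integer $m\ge(k+3)/\sigma$. The interval $[w_0,w_0+\sigma]$ contains $k+2$ consecutive multiples of $1/m$. On the above event, repeated use of Lemma 7(i) gives cuts $g_0\le\dots\le g_{k+1}$ with these successive slopes.

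At most $k$ living particles lie between $g_0$ and $g_{k+1}$, so two successive cuts lie in the same clearing. This clearing is $[\frac jm,\frac{j+1}m]$-open for some $0\le j<m$, and the living particle at its left end belongs to $W$. Hence
$$\frac\varepsilon2\le\big((2L+R)t+2\big)\sum_{j=0}^{m-1}\omega_t\Big(\Big[\frac jm,\frac{j+1}m\Big]\Big).$$
By Proposition 10, the right-hand side tends to $0$. This contradiction proves the claim.

*Step 3: long-lived particles have velocity close to $w_0$.* Fix $\delta\in(0,1]$, and put $y=\delta^2/2$ and $\sigma=y^2/2$. Let $\varepsilon>0$ and $L=11+R(\varepsilon)$.

By $(\ast)$, with probability at least $1-2\varepsilon$, the set $[\![-Lt,Lt]\!]$ contains $w_0$-cuts on both sides of $J$. Suppose that, in addition, some particle of $J$ is alive at time $\delta t$ and has $|v_i-w_0|>\delta$. Then $|v_i-w_0|\,\delta t\ge2yt$. By Lemma 8, the set $[\![-Lt,Lt]\!]$ contains a $(w_0+\sigma)$-cut or a $(w_0-\sigma)$-cut.

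By Step 2, such a particle therefore exists with probability at most $2\varepsilon+o(1)$. As $\varepsilon$ is arbitrary, the hypothesis of Lemma 12 holds with $w=w_0$. We conclude that $K\ge1/(10\delta)$ for every $\delta\in(0,1]$, which is impossible. ∎

## 6 Remaining proofs

### 6.1 Proof of Corollary 3

Condition on particle $0$ being alive at time $t$. The configuration is then stationary under the shift to the next living particle. Thus $v_{0^+}-v_0$ has mean $0$, and by Kac's formula $x_{0^+}-x_0$ has mean $1/\rho(t)$.

The two particles have not met, so $(v_0-v_{0^+})\,t\le x_{0^+}-x_0$. The conditional mean of $|v_{0^+}-v_0|$ is twice that of $(v_0-v_{0^+})_+$, and is therefore at most $2/(t\rho(t))$. This tends to $0$ by Theorem 2. ∎

### 6.2 Proof of Theorem 4

*Upper bound.* Let $A$ bound the density of the speeds. For a power of two $m\le n$, consider the bullets whose age at time $n+1$ lies in $[m,2m)$. They form a run of at most $m$ consecutive bullets.

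If collisions are ignored, their positions at time $n+1$ are independent, lie in $[0,2m]$, and have densities at most $A/m$. So any $k$ given bullets of the run are still in their firing order with probability at most $(2A)^k/k!$.

If at least $k$ bullets of the run are in the air, the first $k$ of them are in their firing order, and the bullets between them have annihilated among themselves. Apply Lemma 9 with $V=2A$ and
$$k=\big\lceil(8e^5A^2m)^{1/3}\big\rceil.$$
The probability that at least $k$ bullets of the run are in the air is at most $me^{-k}$. Their expected number is thus at most $k+m^2e^{-k}=O(m^{1/3})$. Summing over the powers of two $m\le n$ gives $\mathbb EN_n=O(n^{1/3})$.

*Lower bound.* Suppose the law of the speeds has support $[a,1]$ with $a>0$. Exchanging time and space gives a one-sided version of Model 1, with unit gaps and with velocities supported by $[1,1/a]$. Let $\rho$ be the density of the corresponding two-sided model.

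Whether bullet $i$ is still alive at distance $y$ depends only on the bullets fired within time $y/a$ of it. For $i>y/a$, this event therefore has probability $\rho(y)$.

Speeds are at most $1$, so a bullet that is alive at distance $y$ is alive at age $y$. Taking $i=n+1-y$ for the integers $1\le y\le an/2$, we obtain
$$\mathbb EN_n\ge\sum_{1\le y\le an/2}\rho(y).$$
By Theorem 2, the right-hand side divided by $\log n$ tends to infinity. ∎

## References

[1] E. Ben-Naim, S. Redner and F. Leyvraz. Decay kinetics of ballistic annihilation. *Phys. Rev. Lett.* 70 (1993), 1890–1893.

[2] N. Broutin and J.-F. Marckert. The combinatorics of the colliding bullets. *Random Structures Algorithms* 56 (2020). arXiv:1709.00789.

[3] M. Droz, P.-A. Rey, L. Frachebourg and J. Piasecki. Ballistic-annihilation kinetics for a multivelocity one-dimensional ideal gas. *Phys. Rev. E* 51 (1995), 5541–5548.

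[4] B. Dygert, C. Kinzel, M. Junge, A. Raymond, E. Slivken and J. Zhu. The bullet problem with discrete speeds. *Electron. Commun. Probab.* 24 (2019), no. 27.

[5] Y. Elskens and H. L. Frisch. Annihilation kinetics in the one-dimensional ideal gas. *Phys. Rev. A* 31 (1985), 3812–3816.

[6] J. Haslegrave, V. Sidoravicius and L. Tournier. Three-speed ballistic annihilation: phase transition and universality. *Selecta Math.* 27 (2021). arXiv:1811.08709.

[7] P. L. Krapivsky and C. Sire. Ballistic annihilation with continuous isotropic initial velocity distribution. *Phys. Rev. Lett.* 86 (2001). arXiv:cond-mat/0005539.

[8] J. Meisel. The critical velocity of the bullet process appears pathwise. arXiv:2501.14219 (2025).

[9] J. Piasecki. Ballistic annihilation in a one-dimensional fluid. *Phys. Rev. E* 51 (1995), 5535–5540.

[10] P.-A. Rey, M. Droz and J. Piasecki. Search for universality in one-dimensional ballistic annihilation kinetics. *Phys. Rev. E* 57 (1998). arXiv:cond-mat/9708138.

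[11] V. Sidoravicius and L. Tournier. Note on a one-dimensional system of annihilating particles. *Electron. Commun. Probab.* 22 (2017). arXiv:1610.05955.

[12] E. Trizac. Kinetics and scaling in ballistic annihilation. *Phys. Rev. Lett.* 88 (2002). arXiv:cond-mat/0203300.
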